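\documentclass[conference,10pt]{IEEEtran}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{cmll}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Qbs}{\mathrm{Qbs}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\weak}{\mathrm{weak}}
\newcommand{\cont}{\mathrm{cont}}
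\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\emb}[1]{\underline{#1}}
\newcommand{\sfin}{\rightsquigarrow}

\begin{document}

\title{A Short Proof that Convex Quasi-Borel Spaces Model Linear Logic and Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geoffroy showed that convex quasi-Borel spaces form a model of linear logic
that is compatible with integration, has a free exponential, and interprets
recursion. We give a simpler, self-contained proof of this result. The
exponential is built by the same lemma as the cartesian product, and its
universal properties follow from expanding the tensor powers of an arithmetic
mean. Least fixed points are sums over trees. The proof also shows that the
analytic maps of the model are exactly its power series.
\end{abstract}

\section{Introduction}

In Kozen's semantics \cite{kozen}, a first-order probabilistic program denotes
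a map from measures to measures that commutes with integrals. If the program
may sample its input repeatedly, one gets a power series instead.
Probabilistic coherence spaces \cite{pcoh} carry this picture to all higher
types, provided the data are discrete. To lift that restriction, Geoffroy
\cite{geoffroy} introduced \emph{convex quasi-Borel spaces}, and showed that
they form a model of linear logic with recursion in which linear maps commute
with integrals. Once the multiplicative and additive connectives are in place,
his result consists of three statements:
\begin{itemize}
\item the chain of symmetric tensor powers of $X\with\W$, where $\W$ is the
tensor unit, has a limit $\oc X$ that is preserved by every functor
$Y\otimes-$, and $\oc X$ is the free commutative comonoid over $X$
(Theorem~\ref{thm:limit} and Proposition~\ref{prop:free} below),
\item a linear map out of $\oc X$ is determined by the \emph{analytic map}
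that it induces on $X$, and analytic maps form a cartesian closed category
(Theorem~\ref{thm:series} and Proposition~\ref{prop:ccc}),
\item every analytic map $f$ from $X$ to $X$ has a least fixed point
$\sup_n f^n(0)$, which depends analytically on $f$ (Theorem~\ref{thm:fix}).
\end{itemize}

Most of the effort in \cite{geoffroy} goes into the first statement. There,
$\oc X$ is built from the chain itself. The maps of the chain need not be
surjective, so one constructs sections of them up to scalar factors, through
several auxiliary families of maps. These sections and factors then enter the
definitions of $\oc X$ and of its contraction. Freeness is deduced from a
theorem of Melli\`es, Tabareau and Tasson \cite{mtt}.

Neighbouring models suggest starting from power series rather than from the
chain. This is how the exponential is defined for probabilistic coherence
spaces \cite{pcoh}, for normed cones \cite{slavnov} and, in its analytic
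version, for integrable cones \cite{icones}. In the first case, Crubill\'e,
Ehrhard, Pagani and Tasson \cite{cept} proved that it coincides with the limit
of the chain. Recently, Geoffroy, Tasson and Walch \cite{gtw} gave a criterion
for an exponential to be free, and applied it to web models and to integrable
cones. Their criterion takes a model of linear logic as its input and bypasses
the chain, so it does not by itself yield the statements above.

This paper proves all three statements, with no additional hypothesis, by the
power series route. Three devices make the proof short. First, we compute with
arbitrary countable sums of linear maps. Such a sum is linear as soon as it is
bounded by $1$, so existence and measurability reduce to a numerical
inequality. Second, we define $\oc X$ as a weighted space of sequences, by the
lemma that already gives cartesian products. Third, we construct a linear map
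from each stage of the chain to $\oc X$, by averaging. Being a morphism, it can
be tensored with any $Y$, and it supplies the bound in $Y\otimes\oc X$ that
the first statement requires (a step that is left implicit in
\cite{geoffroy}). We need neither sections of the chain nor the theorem of
\cite{mtt}.

Several ingredients are borrowed. The definition of the model and its
multiplicative, additive and symmetric constructions are Geoffroy's, and so is
the uniqueness argument in Theorem~\ref{thm:series}; we reprove what we use.
Countable sums of linear maps are modelled on $s$-finite kernels
\cite{staton}, whose relevance is pointed out in \cite{geoffroy}. Comparing a
tensor with the powers of a mean is the idea behind \cite{cept}, and goes back
to the comparison of sampling with and without replacement \cite{df} (see
\cite{crubille} for the link between the chain and de Finetti's theorem). Our
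formulas for the identity of $\oc X$ and for comonoid morphisms into it have
counterparts for web models in \cite[Propositions 37 and 38]{gtw}. Solving a
fixed point equation by a sum over trees is classical in combinatorics
\cite{fs}. The only semantic results that we use without proof are the basic
properties of quasi-Borel spaces \cite{qbs} and Lafont's theorem
\cite{lafont}, on which the original proof also relies.

Sections \ref{sec:qbs} to \ref{sec:sym} set up the linear structure.
Section~\ref{sec:exp} treats the exponential, and Sections \ref{sec:ana} and
\ref{sec:fix} treat analytic maps and fixed points. Section~\ref{sec:compare},
on which nothing else depends, translates our formulas into those of
\cite{geoffroy}.

\section{Preliminaries on quasi-Borel spaces}\label{sec:qbs}

Quasi-Borel spaces provide a notion of measurability that extends to function
spaces.

\begin{definition}[\cite{qbs}]
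A \emph{quasi-Borel space} (QBS) is a set $A$ with a set of maps $\R\to A$,
called \emph{paths}, that contains the constant maps and is stable under
precomposition with Borel maps and under gluing along countable Borel
partitions of $\R$. A map between QBSs is \emph{measurable} if it sends paths
to paths.
\end{definition}

We use the following results from \cite{qbs}.
\begin{itemize}
\item The category $\Qbs$ of QBSs is cartesian closed, has countable products
and coproducts, and contains standard Borel spaces as a full subcategory.
\item Subsets and quotients of a QBS $A$ are QBSs. The paths of a subset are
the paths of $A$ that stay in it. The paths of a quotient are the images of
the paths of $A$.
\item There is a strong monad $P$ of probability measures. An element
$[\alpha,\nu]$ of $P(A)$ is given by a path $\alpha$ and a probability measure
$\nu$ on $\R$. The integral of a measurable $f:A\to[0,1]$ against it is
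$\int f\circ\alpha\,\dd\nu$, and two elements are equal when all their
integrals are. The paths of $P(A)$ are the maps $r\mapsto[\alpha,\nu_r]$ with
$(\nu_r)$ a Markov kernel\footnote{In \cite{geoffroy}, $\alpha$ may also
depend on $r$. This gives the same paths, because $\R^2\cong\R$ and
$[\alpha(r,-),\nu_r]=[\alpha,\delta_r\otimes\nu_r]$.}. Integration is jointly
measurable in the function and the measure. The unit of $P$ is the Dirac
measure $a\mapsto\delta_a$, and its multiplication is iterated integration.
\end{itemize}

\begin{notation}
We write $S(A)=P(A\amalg\{*\})$ for the strong monad of \emph{sub-probability
measures}. Integrands on $A$ are extended by $0$ at $*$.
\end{notation}

All our integrals are thus Lebesgue integrals of non-negative functions. We
exchange them with each other and with countable sums by Tonelli's theorem,
usually without comment.

\section{Convex quasi-Borel spaces}

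A type is described by its values and by the tests that can be run on them.
Pairing a test with a value gives a probability of success.

\begin{definition}[\cite{geoffroy}]
A \emph{convex QBS} $X$ consists of a QBS $|X|$ of \emph{values}, a QBS
$|X^\bot|$ of \emph{tests} and a measurable pairing
$(\eta,x)\mapsto\eta x\in[0,1]$. The following axioms must hold, both as
stated and with values and tests exchanged:
\begin{itemize}
\item (Sep) if $\eta x=\eta y$ for all tests $\eta$, then $x=y$,
\item (Int) there is a measurable map $\E:S(|X|)\to|X|$ such that
$\eta\,\E(\mu)=\int\eta x\,\mu(\dd x)$ for all $\eta$ and $\mu$,
\item (Sum) on the subset of $|X|^\N$ where $\sum_n\eta x_n\leq1$ for all
$\eta$, there is a measurable map $(x_n)\mapsto\sum_nx_n\in|X|$ such that
$\eta\sum_nx_n=\sum_n\eta x_n$ for all $\eta$.
\end{itemize}
Exchanging values and tests gives the \emph{dual} $X^\bot$. We write $x\leq y$
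if $\eta x\leq\eta y$ for all $\eta$.
\end{definition}

For $f:A\to|X|$ measurable and $\mu\in S(A)$, let
$\int f\,\dd\mu=\E(S(f)(\mu))$. Since $S$ is strong, this is measurable in
$(f,\mu)$. Integrals and bounded sums of values, or of tests, therefore depend
measurably on any parameters. Particular integrals give the value $0$ and the
combinations $\sum_lr_lx_l$ with $r_l\geq0$ and $\sum_lr_l\leq1$.

The convex QBS $\W$ has $[0,1]$ as its values and as its tests, paired by
multiplication. More generally, every QBS gives a \emph{data type}:

\begin{fact}
Let $A$ be a QBS. The values $S(A)$ and the tests $\Qbs(A,[0,1])$, paired by
integration, form a convex QBS~$\emb A$.
\end{fact}
\begin{proof}
Values are separated by definition, and tests by Dirac measures. Tests are
integrated and summed pointwise, and values are integrated by the
multiplication of $S$. To sum values, take paths
$r\mapsto[\alpha_n,\nu_{n,r}]$ whose masses on $A$ add up to at most $1$. On
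$(\N\times\R)\amalg\{*\}\cong\R$, put the restriction of $\nu_{n,r}$ to
$\alpha_n^{-1}(A)$ on the $n$-th copy of $\R$, and the missing mass on $*$.
This is a Markov kernel in $r$. Its pushforward by $(n,s)\mapsto\alpha_n(s)$,
$*\mapsto*$ is the required path.
\end{proof}

\section{Multilinear maps and multiplicative connectives}

\subsection{The tensor product}

Duality allows us to treat the inputs and the output of a map alike, so we
begin with scalar-valued maps.

\begin{definition}
A \emph{form} on $(X_1,\dots,X_n)$ is a map $b:\prod_l|X_l|\to[0,1]$ such
that, for each $k$, there is a measurable \emph{partial map}
$b_k:\prod_{l\neq k}|X_l|\to|X_k^\bot|$ with
\[b(x_1,\dots,x_n)=b_k\big((x_l)_{l\neq k}\big)\,x_k.\]
A family of forms indexed by $r\in\R$ is a path if the forms and their partial
maps are jointly measurable in $r$ and their arguments.

A map $f:\prod_l|X_l|\to|Y|$ is \emph{multilinear} if
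$(\vec x,\eta)\mapsto\eta f(\vec x)$ is a form on $(X_1,\dots,X_n,Y^\bot)$.
For $n=1$, we call $f$ \emph{linear} and write $f:X\to Y$.
\end{definition}

Thus a linear map is a pair of measurable maps $x\mapsto fx$ and
$\eta\mapsto\eta f$ with $(\eta f)x=\eta(fx)$. We write composition by
juxtaposition too. We identify values of $X$ with linear maps $\W\to X$, and
tests with linear maps $X\to\W$.

Every form on $(\vec X,Y^\bot)$ comes from a unique multilinear map, namely
its last partial map. Substituting a multilinear map $f$ into a form $c$ gives
a form $c(f(\vec x),\vec y)$: its partial maps are those of $c$ at the value
$f(\vec x)$ and those of $f$ at the test $c(-,\vec y)$. Hence multilinear maps
compose.

Multilinear maps commute with integrals and sums in each argument, because
tests do. In particular, a linear map $f:\emb A\to Y$ satisfies
$f\mu=\int f\delta_a\,\mu(\dd a)$. Conversely, every measurable $g:A\to|Y|$
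gives a linear map $\mu\mapsto\int g\,\dd\mu$, which acts on tests by
$\eta\mapsto(a\mapsto\eta g(a))$. So the linear maps between data types are
the sub-probability kernels.

\begin{definition}
The tests of $X_1\otimes\dots\otimes X_n$ are the forms on $(X_1,\dots,X_n)$.
A form $b$ is paired with a sequence $(\mu_m)\in S(\prod_l|X_l|)^\N$ by
$\sum_m\int b\,\dd\mu_m$. The values are the sequences whose pairing with
every form is at most $1$, modulo equality of all pairings. The \emph{pure
tensor} $x_1\otimes\dots\otimes x_n$ is the class of
$(\delta_{\vec x},0,0,\dots)$.
\end{definition}

\begin{proposition}\label{prop:tensor}
This defines a convex QBS. Restriction to pure tensors is a bijection from
forms on $(X_1\otimes\dots\otimes X_n,\vec Y)$ to forms on
$(X_1,\dots,X_n,\vec Y)$.
\end{proposition}
\begin{proof}
Paths of values lift to paths of sequences, so measurability can be checked on
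representatives. In particular, the pairing is measurable. Values are
separated by construction, and tests by pure tensors.

Forms are integrated and summed pointwise: the partial maps of the result are
given by (Int) and (Sum) in the spaces $X_k^\bot$. Values are summed by
merging their representatives along $\N^2\cong\N$. To integrate them, take a
path $r\mapsto[\alpha,\nu_r]$ of measures on values, and lift $\alpha$ to a
path $s\mapsto(\mu_{m,s})_m$, with $\mu_{m,s}=0$ where $\alpha(s)=*$. Then
$r\mapsto(\int\mu_{m,s}\,\nu_r(\dd s))_m$ is a path that represents the
integrals.

The map $\vec x\mapsto x_1\otimes\dots\otimes x_n$ is multilinear, by the
definition of paths of forms. So restriction sends forms to forms. It is
injective because pure tensors separate tests. Finally, a form $b$ on
$(\vec X,\vec Y)$ extends to a value $t$ represented by $(\mu_m)$ as
\[(t,\vec y)\mapsto\sum_m\int b(\vec x,\vec y)\,\mu_m(\dd\vec x).\]
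The first partial map of this extension is $\vec y\mapsto b(-,\vec y)$. Each
of the others is a bounded sum of integrals of a partial map of $b$. All of
them are measurable.
\end{proof}

A multilinear map on iterated tensor products can therefore be defined, and is
determined, by its action on pure tensors. This gives the maps $f\otimes g$
and coherent associativity, symmetry and unit isomorphisms, the unit being the
empty tensor product $\W$. We leave associativity and units implicit. Put
$X\multimap Y=(X\otimes Y^\bot)^\bot$, whose values are the linear maps
$X\to Y$. Linear maps $Z\otimes X\to Y$ and $Z\to(X\multimap Y)$ both amount
to forms on $(Z,X,Y^\bot)$. Moreover $(X\multimap\W)\cong X^\bot$ and
$X^{\bot\bot}=X$. Hence convex QBSs and linear maps form a $*$-autonomous
category.

\subsection{Sums of linear maps}

It will be convenient to write down a sum first and to bound it afterwards.

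\begin{definition}
An \emph{$s$-finite map} $f:X\sfin Y$ is a function
$|Y^\bot|\times|X|\to[0,\infty]$, written $(\eta,x)\mapsto\eta fx$, of the
form $\sum_n\eta f_nx$ for countably many linear maps $f_n:X\to Y$.
\end{definition}

These functions are stable under countable sums and under multiplication by
scalars in $[0,1]$, hence by all non-negative scalars.

\begin{lemma}\label{lem:sfin}
\leavevmode
\begin{enumerate}
\item Composition and $\otimes$ extend to $s$-finite maps. They distribute
over countable sums and scalars, and satisfy the laws of a symmetric monoidal
category.
\item An $s$-finite map that is bounded by $1$ is linear. If its domain is a
tensor product, a bound on pure tensors suffices.
\end{enumerate}
\end{lemma}
\begin{proof}
1) For $f=\sum_nf_n$ and $g=\sum_kg_k$, let $gf=\sum_{k,n}g_kf_n$ and
$f\otimes g=\sum_{k,n}f_n\otimes g_k$. If $t$ is represented by $(\mu_m)$,
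then
\begin{align*}
\zeta(gf)x&=\sum_k(\zeta g_k)fx,\\
b(f\otimes g)t&=\sum_{k,m}\int b(-,g_ky)\,f\,x\;\mu_m(\dd(x,y)).
\end{align*}
So both operations depend only on the function $f$, and are additive and
homogeneous in it. The same holds for $g$, symmetrically. The laws hold term
by term.

2) By (Sum), $x\mapsto\sum_nf_nx$ and $\eta\mapsto\sum_n\eta f_n$ are defined
and measurable, so $f$ is linear. If the bound is known only on pure tensors,
then the pointwise sum of the forms $\eta f_n$ is still a form, by (Sum)
applied to their partial maps. Its pairing with any value $t$ is $\eta ft$,
which is therefore at most $1$.
\end{proof}

In particular, an $s$-finite map can be applied to a value, the result being
an $s$-finite map from $\W$. An equality or inequality between such
expressions means that it holds under every test.

\section{Additive connectives}

We construct the cartesian product with two extra parameters, so that the
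exponential will be another instance.

\begin{lemma}\label{lem:seq}
Let $(E_n)$ be a countable family of convex QBSs, let $K_n\geq1$ be real
numbers, and let $G\subseteq\prod_n|E_n|$. For $\xi\in\prod_n|E_n^\bot|$ and
$a\in\prod_n|E_n|$, put
\[\xi a=\sum_nK_n\,\xi_na_n.\]
Call $\xi$ a test if $\xi a\leq1$ for all $a\in G$, and call $a$ a value if
$\xi a\leq1$ for all tests $\xi$. With the subset QBS structures, this defines
a convex QBS $E$. The formulas $p_na=a_n$ and $\xi i_nx=K_n\xi_nx$ define
linear maps $p_n:E\to E_n$ and $s$-finite maps $i_n:E_n\sfin E$, and
\[\sum_ni_np_n=\id,\quad p_ni_n=\id,\quad p_mi_n=0\ \ (m\neq n).\]
\end{lemma}
\begin{proof}
For a test $\eta$ of $E_n$, let $\eta^{(n)}$ be the family with $\eta/K_n$ at
index $n$ and $0$ elsewhere. Define $x^{(n)}$ likewise for a value $x$ of
$E_n$. Then $\eta^{(n)}a=\eta a_n$ and $\xi x^{(n)}=\xi_nx$, so $\eta^{(n)}$
is a test and $x^{(n)}$ is a value. This gives (Sep) on both sides. It also
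shows that a sequence satisfying the hypothesis of (Sum) satisfies it in each
coordinate.

We may thus compute sums and integrals coordinatewise, which is measurable and
commutes with the pairing. The results obey the required bounds (for tests,
because the elements of $G$ are values). Finally, $p_n$ acts on tests by
$\eta\mapsto\eta^{(n)}$, and $i_n$ is $K_n$ times the linear map
$x\mapsto x^{(n)}$. The three equations follow by pairing.
\end{proof}

Taking $K_n=1$ and $G=\prod_n|E_n|$ defines $\bigwith_nE_n$, whose values are
all the tuples. Given linear maps $f_n:Z\to E_n$, the sum $\sum_ni_nf_n$ is
bounded by $1$, and it is the only linear map with components $f_n$. So
$\bigwith_nE_n$ is a cartesian product, and dually
$\bigoplus_nE_n=(\bigwith_nE_n^\bot)^\bot$ is a coproduct. The empty family
gives the additive units.

\section{Symmetric tensors}\label{sec:sym}

The permutations $\sigma$ of $[n]=\{1,\dots,n\}$ act on $X^{\otimes n}$ by
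linear maps. We denote their average by $\Sy_n=\frac1{n!}\sum_\sigma\sigma$.

\begin{fact}
The values and the tests of $X^{\otimes n}$ that are \emph{symmetric}, that
is, invariant under all $\sigma$, form a convex QBS $X^{\otimes_sn}$. The
inclusion $X^{\otimes_sn}\to X^{\otimes n}$ is linear, and $\Sy_n$ is a linear
retraction of it.
\end{fact}
\begin{proof}
On symmetric values, any test $\eta$ agrees with the symmetric test
$\eta\Sy_n$, and dually. So the hypotheses of (Sep) and (Sum) in
$X^{\otimes_sn}$ imply those in $X^{\otimes n}$. Sums and integrals preserve
symmetry, hence the axioms hold. On tests, the inclusion acts by
$\eta\mapsto\eta\Sy_n$ and the retraction acts by inclusion.
\end{proof}

We abbreviate $\id_Y\otimes f$ to $Y\otimes f$. Tensoring the retraction with
$Y$ identifies the linear maps into $Y\otimes X^{\otimes_sn}$ with the linear
maps $\varphi$ into $Y\otimes X^{\otimes n}$ such that
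$(Y\otimes\sigma)\varphi=\varphi$ for all $\sigma$.

\section{The exponential modalities}\label{sec:exp}

Fix a convex QBS $X$. We only need to construct $\oc X$, since
$\wn X=(\oc(X^\bot))^\bot$.

\subsection{Defining $\oc X$}

A test on $\oc X$ should be a power series on $X$ that is bounded by $1$. Its
coefficient of degree $n$ may exceed $1$, but we will see that it cannot
exceed $n^n$. We take this number as a weight, with $0^0=1$.

\begin{definition}
For $x\in|X|$, let $\nabla x=(x^{\otimes n})_{n\in\N}$. We define $\oc X$ by
Lemma~\ref{lem:seq}, with
\[E_n=X^{\otimes_sn},\quad K_n=n^n,\quad G=\{\nabla x;\ x\in|X|\}.\]
\end{definition}

The map $\nabla:|X|\to|\oc X|$ is measurable. Composing with the inclusion and
the retraction of Section~\ref{sec:sym}, we regard $p_n$ and $i_n$ as maps
$\oc X\to X^{\otimes n}$ and $X^{\otimes n}\sfin\oc X$. Then $i_n\sigma=i_n$
for all $\sigma$, and
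\begin{gather}
\sum_ni_np_n=\id,\quad p_ni_n=\Sy_n,\quad p_mi_n=0\ \ (m\neq n),
\label{eq:ip}\\
p_n\nabla x=x^{\otimes n},\qquad\nabla x=\sum_ni_nx^{\otimes n}.
\label{eq:nabla}
\end{gather}

\begin{definition}
A map $f:|X|\to|Y|$ is a \emph{power series} if there are $s$-finite maps
$f_n:X^{\otimes n}\sfin Y$ such that $f(x)=\sum_nf_nx^{\otimes n}$ for all
$x$.
\end{definition}

\begin{theorem}\label{thm:series}
A map $f:|X|\to|Y|$ is a power series if and only if $f=f_!\circ\nabla$ for
some linear map $f_!:\oc X\to Y$. In that case $f_!$ is unique, and
$f_!=\sum_nf_np_n$.
\end{theorem}
\begin{proof}
If $f_!$ exists, take $f_n=f_!i_n$ and use \eqref{eq:nabla}.

Conversely, let $f$ be a power series and $h=\sum_nf_np_n$, so that
$h\nabla x=f(x)$. We must bound $h$ by $1$. Fix a test $\eta$ of $Y$ and put
$\xi_n=n^{-n}\eta hi_n$. Let $\bar x$ be the mean of values $x_1,\dots,x_n$
(or $0$ if $n=0$). One of the terms in the expansion of $\bar x^{\otimes n}$
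is $n^{-n}x_1\otimes\dots\otimes x_n$, so
\[\xi_n(x_1\otimes\dots\otimes x_n)\leq\eta hi_n\bar x^{\otimes n}
\leq\eta h\nabla\bar x\leq1.\]
By Lemma~\ref{lem:sfin}, $\xi_n$ is a test, and it is symmetric. By
\eqref{eq:ip}, $\eta ha=\sum_nn^n\xi_na_n$ for all $a\in|\oc X|$. This is at
most $1$ when $a=\nabla x$, so $(\xi_n)$ is a test of $\oc X$. Therefore it is
at most $1$ for all $a$.

For uniqueness, it suffices to show that a test $\xi$ of $\oc X$ is determined
by the numbers $\xi\nabla x$. Fix $x_1,\dots,x_n$. For $r_l\geq0$ with
$\sum_lr_l\leq1$, the number $\xi\nabla(\sum_lr_lx_l)$ is the sum of a
convergent real power series in $r_1,\dots,r_n$ with non-negative
coefficients. This function determines its coefficients, and the coefficient
of $r_1\cdots r_n$ is $n!\,n^n\,\xi_n(x_1,\dots,x_n)$.
\end{proof}

From now on, we define linear maps out of $\oc X$, and check equations between
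them, on the values $\nabla x$ alone.

\subsection{$\oc X$ as a limit}

Let $\hat X=X\with\W$, with projections $q:\hat X\to X$ and $w:\hat X\to\W$.
For $k\leq N$, let
\[\J_{N,k}=\id^{\otimes k}\otimes w^{\otimes(N-k)}:
\hat X^{\otimes N}\to\hat X^{\otimes k}.\]
These maps preserve symmetric values, so they restrict to a chain
\begin{equation}\label{eq:chain}
\hat X^{\otimes_s0}\leftarrow\hat X^{\otimes_s1}\leftarrow
\hat X^{\otimes_s2}\leftarrow\cdots
\end{equation}
By Section~\ref{sec:sym}, a cone over the image of this chain under
$Y\otimes-$ is a family of linear maps
$\varphi_N:Z\to Y\otimes\hat X^{\otimes N}$ such that
\[(Y\otimes\sigma)\varphi_N=\varphi_N,\qquad
(Y\otimes\J_{N,k})\varphi_N=\varphi_k.\]
We call such a family a \emph{$Y$-cone}. Its \emph{moments} are the maps
$\psi_k=(Y\otimes q^{\otimes k})\varphi_k$, which are also invariant under
permutations.

\begin{notation}
Let $\Inj(k,N)$ be the set of injections $[k]\to[N]$, and $\Inc(k,N)$ the
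subset of increasing ones. For $j\in\Inj(k,N)$, we define a linear map
$d_j:\hat X^{\otimes N}\to X^{\otimes k}$ by
\[d_j\bigotimes_{l=1}^N(x_l,r_l)=
\Big(\prod_{l\notin\operatorname{im}j}r_l\Big)\,
x_{j(1)}\otimes\dots\otimes x_{j(k)}.\]
The linear map $u_j:X^{\otimes k}\to\hat X^{\otimes N}$ sends
$x_1\otimes\dots\otimes x_k$ to the pure tensor with $(x_m,0)$ at position
$j(m)$ for each $m$, and $(0,1)$ elsewhere.
\end{notation}

Each $d_j$ equals $q^{\otimes k}\J_{N,k}\sigma$ for some $\sigma$. So every
$Y$-cone satisfies
\begin{equation}\label{eq:moment}
(Y\otimes d_j)\varphi_N=\psi_k\quad\text{for all }j\in\Inj(k,N).
\end{equation}
Expanding $(x,r)=(x,0)+r(0,1)$ in each factor gives
\begin{equation}\label{eq:expand}
\id_{\hat X^{\otimes N}}=\sum_{k\leq N}\ \sum_{j\in\Inc(k,N)}u_jd_j.
\end{equation}
In particular, $(x,1)^{\otimes N}=\sum_{k,j}u_jx^{\otimes k}$ is a power
series in $x$. By Theorem~\ref{thm:series},
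\[\pi_N=\sum_{k\leq N}\ \sum_{j\in\Inc(k,N)}u_jp_k\]
is the unique linear map with $\pi_N\nabla x=(x,1)^{\otimes N}$. Evaluating at
$\nabla x$ shows that $(\pi_N)$ is a $\W$-cone with moments $p_k$.

The next lemma provides a map in the opposite direction. It says that drawing
from $N$ values without replacement gives fewer terms than drawing with
replacement.

\begin{lemma}\label{lem:mean}
For all $N\geq1$, the following map $\hat X^{\otimes N}\sfin\oc X$ is linear:
\[e_N=\sum_{k\leq N}N^{-k}\sum_{j\in\Inj(k,N)}i_kd_j.\]
\end{lemma}
\begin{proof}
Let $t=\bigotimes_l(x_l,r_l)$ and $\bar x=\frac1N\sum_lx_l$. Bound each $r_l$
by $1$, and extend the sum to all $k$ and all maps $j$:
\begin{align*}
e_Nt&\leq\sum_{k\in\N}N^{-k}\sum_{j:[k]\to[N]}
i_k(x_{j(1)}\otimes\dots\otimes x_{j(k)})\\
&=\sum_{k\in\N}i_k\bar x^{\otimes k}=\nabla\bar x.
\end{align*}
Since $\nabla\bar x$ is a value, Lemma~\ref{lem:sfin} applies.
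\end{proof}

We can now show that $\oc X$ is the limit of \eqref{eq:chain}, and that this
limit is preserved by $Y\otimes-$.

\begin{theorem}\label{thm:limit}
Let $Y,Z$ be convex QBSs, and let $(\varphi_N)$ be a $Y$-cone from $Z$ with
moments $\psi_k$. Then
\[\varphi_\infty=\sum_{k\in\N}(Y\otimes i_k)\psi_k\]
is a linear map $Z\to Y\otimes\oc X$. It is the only function from $|Z|$ to
$|Y\otimes\oc X|$ such that $(Y\otimes\pi_N)\varphi_\infty=\varphi_N$ for all
$N$.
\end{theorem}
\begin{proof}
By \eqref{eq:moment},
\[(Y\otimes e_N)\varphi_N
=\sum_{k\leq N}\frac{N!}{(N-k)!\,N^k}\,(Y\otimes i_k)\psi_k.\]
The left-hand side is linear by Lemma~\ref{lem:mean}, so it is bounded by $1$.
For fixed $k$, the fraction tends to $1$ as $N\to\infty$. Hence every finite
partial sum of $\varphi_\infty$ is bounded by $1$, and $\varphi_\infty$ is
linear by Lemma~\ref{lem:sfin}.

By \eqref{eq:ip} and the symmetry of $\psi_k$, we have
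$(Y\otimes p_k)\varphi_\infty=\psi_k$. Summing over $k\leq N$ and
$j\in\Inc(k,N)$, and using \eqref{eq:moment} and \eqref{eq:expand}, we get
\begin{align*}
(Y\otimes\pi_N)\varphi_\infty&=\sum_{k,j}(Y\otimes u_j)\psi_k\\
&=\sum_{k,j}(Y\otimes u_jd_j)\varphi_N=\varphi_N.
\end{align*}

Finally, suppose a value $t$ satisfies $(Y\otimes\pi_N)t=\varphi_Nz$ for all
$N$. Then $(Y\otimes p_k)t=\psi_kz$ for all $k$, so
$t=\sum_k(Y\otimes i_kp_k)t=\varphi_\infty z$.
\end{proof}

\subsection{The free commutative comonoid structure on $\oc X$}

By \eqref{eq:nabla}, $x\mapsto\nabla x\otimes\nabla x$ is a power series. So
Theorem~\ref{thm:series} gives linear maps
\[\weak=p_0,\quad\der=p_1,\quad\cont=\sum_{m,n}(i_m\otimes i_n)p_{m+n},\]
which send $\nabla x$ to $1$, $x$ and $\nabla x\otimes\nabla x$ respectively.
The laws of a commutative comonoid hold at each $\nabla x$, hence they hold
for $(\oc X,\weak,\cont)$.

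For any commutative comonoid $C$, we write $c_n:C\to C^{\otimes n}$ for the
$n$-fold comultiplication, $c_0$ being the counit. The comonoid laws give
$\sigma c_n=c_n$ and $(c_m\otimes c_n)c_2=c_{m+n}$. For $C=\oc X$ we write
$\cont_n$, so that $\cont_n\nabla x=(\nabla x)^{\otimes n}$.

\begin{proposition}\label{prop:free}
Let $C$ be a commutative comonoid and $f:C\to X$ a linear map. There is a
unique comonoid morphism $f^\dagger:C\to\oc X$ with $\der\,f^\dagger=f$,
namely
\[f^\dagger=\sum_ni_nf^{\otimes n}c_n.\]
\end{proposition}
\begin{proof}
Let $\langle f,c_0\rangle:C\to\hat X$ be the map with components $f$ and
$c_0$. By the comonoid laws, the maps $\langle f,c_0\rangle^{\otimes N}c_N$
form a $\W$-cone, with moments $\psi_n=f^{\otimes n}c_n$. By
Theorem~\ref{thm:limit}, $f^\dagger$ is linear and $p_nf^\dagger=\psi_n$. In
particular, $\weak\,f^\dagger=c_0$ and $\der\,f^\dagger=f$. Moreover,
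\begin{align*}
\cont\,f^\dagger&=\sum_{m,n}(i_m\otimes i_n)\psi_{m+n}\\
&=\sum_{m,n}(i_m\psi_m\otimes i_n\psi_n)c_2=(f^\dagger\otimes f^\dagger)c_2.
\end{align*}

For uniqueness, evaluating at $\nabla x$ gives $p_n=\der^{\otimes n}\cont_n$.
So any comonoid morphism $g$ with $\der\,g=f$ satisfies $p_ng=\psi_n$, and
$g=\sum_ni_np_ng=f^\dagger$.
\end{proof}

Lafont's theorem \cite{lafont} (see also \cite[Section 7]{mellies}) applies to
any symmetric monoidal closed category with finite products in which every
object has a commutative comonoid with the property of
Proposition~\ref{prop:free}. It states that ``$\oc$'' then extends to a
comonad that interprets the exponential of linear logic. The Kleisli category
has identities $\der$ and composition $(g,f)\mapsto gf^\dagger$, and it is
cartesian closed, with product $\with$ and internal hom $\oc X\multimap Y$.
Our category is also $*$-autonomous, so it is a model of full propositional
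linear logic.

\section{Analytic maps}\label{sec:ana}

The model is extensional: its Kleisli morphisms can be treated as functions on
values.

\begin{definition}[\cite{geoffroy}]
A map $f:|X|\to|Y|$ is \emph{analytic} if $f=f_!\circ\nabla$ for some linear
$f_!:\oc X\to Y$. The convex QBS $X\Rightarrow Y$ is $\oc X\multimap Y$, with
each value $f_!$ renamed $f$.
\end{definition}

By Theorem~\ref{thm:series}, the renaming is a bijection, and the analytic
maps are exactly the power series. They are measurable. They are also
monotone: if $x\leq y$, then changing one argument at a time gives
$b(x,\dots,x)\leq b(y,\dots,y)$ for every form $b$, so $\nabla x\leq\nabla y$.

\begin{proposition}\label{prop:ccc}
Analytic maps form a category under ordinary composition. It is isomorphic to
the Kleisli category of ``$\oc$'', hence cartesian closed, with product
$\with$ and internal hom $\Rightarrow$.
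\end{proposition}
\begin{proof}
We have $\der\,\nabla x=x$. For $f$ analytic, Proposition~\ref{prop:free}
gives
\[(f_!)^\dagger\nabla x=\sum_ni_nf(x)^{\otimes n}=\nabla f(x).\]
So the Kleisli composite $g_!(f_!)^\dagger$ sends $\nabla x$ to $g(f(x))$.
\end{proof}

Compatibility with integration takes the following form for analytic maps.

\begin{corollary}
An analytic map $f$ from $\emb A$ to $Y$ is determined by its restriction to
finitely supported measures.
\end{corollary}
\begin{proof}
Let $\eta$ be a test of $Y$ and $\xi=\eta f_!$. By the last paragraph of the
proof of Theorem~\ref{thm:series}, the restriction determines the numbers
$\xi_n(\delta_{a_1},\dots,\delta_{a_n})$. These determine $\xi_n$, because
$\mu=\int\delta_a\,\mu(\dd a)$ and forms commute with integrals in each
argument.
\end{proof}

\section{Least fixed points}\label{sec:fix}

A terminating run of a recursive program has a finite tree of recursive calls.
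Adding up the contributions of all trees gives the fixed point of $f$ directly
as a power series in $f$.

\begin{theorem}\label{thm:fix}
Every analytic map $f$ from $X$ to $X$ has a least fixed point $\fix(f)$,
equal to $\sup_hf^h(0)$. The map $\fix$ is analytic from $X\Rightarrow X$ to
$X$.
\end{theorem}
\begin{proof}
Let $F=(X\Rightarrow X)$, and let $\ev:F\otimes\oc X\to X$ be the linear
evaluation map. Put $\ev_n=\ev\,(F\otimes i_n)$. By \eqref{eq:nabla},
\[f(x)=\sum_n\ev_n(f\otimes x^{\otimes n}).\]
A \emph{tree} is, inductively, a finite and possibly empty list
$T=(T_1,\dots,T_n)$ of trees, and its size is $|T|=1+\sum_l|T_l|$. Trees form
a countable set $\T$. Define $m_T:F^{\otimes|T|}\sfin X$ by
\[m_T=\ev_n(\id_F\otimes m_{T_1}\otimes\dots\otimes m_{T_n}).\]
For $\A\subseteq\T$, let $\A(f)=\sum_{T\in\A}m_Tf^{\otimes|T|}$, and let
$\A^*\subseteq\T$ be the set of finite lists of elements of $\A$. Whenever
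$\A(f)$ is a value, distributivity gives
\begin{equation}\label{eq:trees}
f(\A(f))=\sum_n\ev_n\big(f\otimes\A(f)^{\otimes n}\big)=\A^*(f).
\end{equation}

The sets $\A_0=\emptyset$ and $\A_{h+1}=\A_h^*$ increase to $\T$, and
\eqref{eq:trees} gives $\A_h(f)=f^h(0)$ by induction. So for all tests $\eta$,
\[\eta\,\T(f)=\sup_h\eta f^h(0)\leq1.\]
By Lemma~\ref{lem:sfin}, $\fix(f)=\T(f)$ is a value, and it is the supremum of
the iterates. It is a fixed point by \eqref{eq:trees}, since $\T^*=\T$. By
monotonicity, every fixed point lies above all the iterates, hence above
$\fix(f)$. Finally, grouping trees by size shows that $\fix$ is a power
series, so it is analytic by Theorem~\ref{thm:series}.
\end{proof}

\section{Comparison with the original presentation}\label{sec:compare}

The three statements of the introduction are now proved. In
\cite[Section VII-A]{geoffroy}, the limit and the map $\varphi_\infty$ are
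given by other explicit formulas. We check directly that they agree with ours,
so that Theorem~\ref{thm:limit} also holds in that notation.

Define $\tau_n:\hat X^{\otimes n}\sfin\oc X$ by
$\tau_n=\sum_{k\leq n}i_kq^{\otimes k}\J_{n,k}\Sy_n$. From \eqref{eq:ip},
\eqref{eq:moment} and \eqref{eq:expand}, we get
\begin{equation}\label{eq:tau}
\tau_n\pi_n=\sum_{k\leq n}i_kp_k,\qquad\pi_n\tau_n=\Sy_n.
\end{equation}
Let $\rho_n=(n+1)n^n/n!$. On symmetric tensors, the auxiliary maps of
\cite{geoffroy} unfold to
\begin{gather*}
\mathcal M_{n,k}=q^{\otimes k}\J_{n,k},\qquad
\mathcal N_{k,n}=\frac{k!}{k^k}\,\pi_ni_k,\\
\mathcal K_{m,n}=\frac1{\rho_m}\,\pi_n\tau_m,\qquad
\mathcal D_{n,n}=\pi_ni_nq^{\otimes n}.
\end{gather*}

The values of the original exponential are the compatible sequences $(a_n)$ in
the chain \eqref{eq:chain}. By Theorem~\ref{thm:limit} with $Y=Z=\W$, the
measurable maps $a\mapsto(\pi_na)$ and $(a_n)\mapsto(q^{\otimes n}a_n)$
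identify them with our values.

Its tests are the families $(f_n)$ such that $f_n/\rho_n$ is a symmetric test
of $\hat X^{\otimes n}$, $f_m=f_n\pi_n\tau_m$ for $m\leq n$, and the pairing
$\sup_nf_n\pi_na$ is at most $1$ for all $a$.\footnote{We take the QBS
structure on these families to be the one induced by the tests $f_n/\rho_n$.
This reading is needed for the maps $\theta_n$ of \cite{geoffroy} to be
linear.} We claim that $\xi\mapsto(\xi\tau_n)$ identifies our tests with
these.

The $k$-th power of the mean of $x_1,\dots,x_k$ contains all $k!$ permutations
of $k^{-k}x_1\otimes\dots\otimes x_k$. Hence $\xi i_k$ is bounded by $k^k/k!$,
and $\xi\tau_n$ by $\rho_n$. The other two conditions, and the agreement of
the pairings, follow from \eqref{eq:tau}. In particular the map is injective.
Conversely, given $(f_n)$, put $\xi=\sum_kf_k\pi_ki_kp_k$. For $k\leq n$ we
have $f_k\pi_ki_k=f_n\pi_n\tau_k\pi_ki_k=f_n\pi_ni_k$, so
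$\xi\tau_n=f_n\pi_n\tau_n=f_n$. Then $\xi a=\sup_nf_n\pi_na\leq1$, so $\xi$ is
a test. In both directions, each coordinate is obtained by composing a test
with a fixed $s$-finite map, which is measurable by (Sum). This proves the
claim.

Under this isomorphism, the map $\theta_n=(\mathcal K_{n,m})_m$ of
\cite{geoffroy} is $\tau_n/\rho_n$. For a $Y$-cone $(\varphi_n)$, we obtain
\begin{align*}
\rho_n(Y\otimes\theta_n)\varphi_n&=\sum_{k\leq n}(Y\otimes i_k)\psi_k,\\
\rho_n(Y\otimes\theta_n\mathcal D_{n,n})\varphi_n&=(Y\otimes i_n)\psi_n.
\end{align*}
The two original formulas are the supremum of the first line and the sum of
the second, and both equal $\varphi_\infty$.

\section{Conclusion}

We have reproved that convex QBSs form a model of linear logic with a free
exponential, compatible with integration, and with an analytic least fixed
point operator. Measure theory is needed only to set up the linear structure.
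After that, the constructions are computations with countable sums, and the
bounds for the exponential come from expanding the powers of a mean.

The argument makes essential use of positivity, both to rearrange sums and to
discard terms. The variants with complex-valued tests proposed in
\cite{geoffroy} would therefore need a replacement for Lemmas \ref{lem:sfin}
and \ref{lem:mean}.

\end{document}
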